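\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ep{\varepsilon}
\def\fhat{\hat{f}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\kl}{kl}

\title{Tight communication bounds for tracking variable streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coordinator must track, to relative error $\ep$, a counter $f$ whose
increments and decrements arrive at $k$ sites. Felber and Ostrovsky showed that
$O((k+\sqrt{k}/\ep)v)$ messages suffice, where $v$ is the variability of the
stream. Their lower bounds are on space plus communication and do not grow
with $k$.

We determine the optimal number of messages for all $k\ge2$, $\ep\le1/2$ and
$v\ge C\log(k/\ep)$. It is
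\[
\Theta\left(\frac{\sqrt{k}}{\ep}\,v\;+\;
\frac{kv}{\log\bigl(2+\frac{k}{\ep^{-2}+\log v}\bigr)}\right).
\]
So the earlier upper bound can be improved by up to a factor of $\log k$, and
the improvement necessarily fades as $v$ grows. We also obtain tight bounds for
every failure probability and for updates of arbitrary size.

We then consider each function $f$ separately, letting the adversary choose only
the sites. One algorithm is within a factor $O(1+\ep\sqrt{k})$ of the best
algorithm tailored to $f$, for every $f$, and this factor is optimal. Finally, we
give a negative answer to a question of Felber and Ostrovsky on tracking item
frequencies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In distributed count tracking, updates to a counter $f$ arrive at $k$ sites, and
a coordinator must know $f$ at all times to within relative error $\ep$. The aim
is to send few messages. This is the most basic problem in the distributed
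monitoring model of Cormode, Muthukrishnan, and Yi \cite{CMY}.

Most of what is known concerns monotone streams. For $n$ increments,
deterministic algorithms need $\Theta(\frac{k}{\ep}\log n)$ messages \cite{YZ}.
Huang, Yi, and Zhang \cite{HYZ} showed that randomized algorithms need
$\Theta(\frac{\sqrt k}{\ep}\log n)$ when $k\le1/\ep^2$. For larger $k$, Jayaram,
Sharma, Tirthapura, and Woodruff \cite{JSTW} proved a lower bound of
$\Omega(k\log n/\log k)$. They also tracked the count with a sample of size
$s\approx1/\ep^2$, which they maintain with $O(k\log n/\log(1+k/s))$
messages.\footnote{They state the resulting bound as
$O((k/\log k+\ep^{-2})\log n)$. This does not follow from the sampling bound
when $k\ep^2$ grows slowly. For $k\ep^2=\log k$, theorem \ref{thm:each} rules it
out in our model.} Recent work \cite{XZH,CSS} treats adaptively chosen inputs,
again for monotone streams.

With decrements, the worst case costs $\Omega(n)$ \cite{ABC}. Liu,
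Radunovi\'c, and Vojnovi\'c \cite{LRV} avoided this by assuming random inputs.
Felber and Ostrovsky \cite{FO}, building on Tao et al.\ \cite{TYSPL}, instead
measured each stream by its \emph{variability}
\[
v=\sum_{t=1}^n v'(t),\qquad v'(t)=\min\{1,|f'(t)/f(t)|\},
\]
where $f'(t)=f(t)-f(t-1)$, and $v'(t)=1$ if $f(t)=0$. For $\pm1$ updates they
gave a deterministic algorithm using $O(kv/\ep)$ messages and a randomized one
using $O((k+\sqrt k/\ep)v)$. Larger updates cost them an extra factor of
$\log\max|f'|$.

The monotone lower bounds show that the $\pm1$ bounds are tight in the worst case
for deterministic algorithms and for $k\le1/\ep^2$. They leave the complexity
open for larger $k$. They also do not say whether variability measures the
difficulty of any particular non-monotone function.

\paragraph{Our contributions}
We settle both matters. For failure probability $\delta$, put
\[
\Lambda=\min\{k,\ln(1/\delta)\},\qquad
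\alpha=\frac{\sqrt{k\Lambda}}{\ep},\qquad
\beta(v)=\alpha+\frac{k}{\log\bigl(2+\frac{k}{\Lambda/\ep^2+\log v}\bigr)}.
\]
Thus $\alpha=\Theta(\sqrt k/\ep)$ for $\delta=1/3$, and $\alpha=k/\ep$ for
deterministic algorithms.

Our first result is that, for $v\ge C\log(k/\ep)$, the optimal worst-case cost is
\[
\Theta(\beta(v)\,v)\ \text{ for $\pm1$ updates,}\qquad
\Theta((\alpha+k)\,v)\ \text{ for arbitrary updates}
\]
(theorems \ref{thm:blocks}, \ref{thm:levels} and \ref{thm:minimax}). The term
$\log v$ in $\beta$ is caused by decrements. An algorithm that follows $f$
downward cheaply has a small chance of losing it at each scale, and these chances
add up.

Our second result concerns a single function $f$ with $\pm1$ updates. Every
correct algorithm, even one designed for $f$, can be made to send
$\Omega(\sum_t\min\{1,\alpha/|f(t)|\})$ messages on $f$ (theorem
\ref{thm:each}). One algorithm matches this for all $f$ at once when
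$k=O(\alpha)$, which includes the deterministic case. In general it comes within
a factor $O(1+k/\alpha)$ of the best algorithm for $f$, and no algorithm
achieves a smaller factor (theorem \ref{thm:ratio}). This kind of guarantee is
analogous to universal optimality for network algorithms \cite{HWZ}.

Section \ref{sec:var} introduces the sum above. Sections \ref{sec:upper} and
\ref{sec:lower} contain the upper and lower bounds. Section \ref{sec:framework}
answers the question in \cite{FO} about item frequencies and closes the
logarithmic gap in their randomized space bound.

\paragraph{Problem definition}
A \emph{stream} is an integer function $f$ with $f(0)=0$, together with an
\emph{assignment} of each update $f'(t)$ to a site. It is fixed before any coins
are tossed. Unless we say otherwise, streams are \emph{unit}, meaning that
$f'(t)=\pm1$.

We use the communication rules of \cite{HYZ}. A message travels between the
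coordinator and one site, so a broadcast costs $k$ messages. A party acts only
when it receives an update or a message, and all communication ends before the
next update. No party sees the global time $t$; a shared clock would make
monotone unit streams free.

An estimate is \emph{correct for} $x$ if it is within $\ep|x|$ of $x$. A
\emph{tracker} is an algorithm whose estimate $\fhat(t)$ is correct for $f(t)$
with probability at least $1-\delta$, for every stream and every $t\ge0$. Its
\emph{cost} on a stream is the expected number of messages. We write $\cost(A,f)$
for the largest cost of tracker $A$ over all assignments of $f$, and
$\opt(f)=\inf_A\cost(A,f)$. Our lower bounds on cost allow public coins,
unlimited memory, and messages of any length.

Throughout, $k\ge2$, $0<\ep\le1/2$ and $0\le\delta\le1/3$. Hence
$1\le\Lambda\le k$ and $\delta\le e^{-\Lambda}$, with equality if $\Lambda<k$.
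All hidden constants are absolute, and $C$ denotes a sufficiently large one.

\section{Variability at a given accuracy}
\label{sec:var}

A bound of $\alpha v$ charges $\alpha/|f(t)|$ messages to step $t$. This is too
much when $|f(t)|<\alpha$, since the update could simply be forwarded. For
$a\ge1$ we therefore define
\[
V_a(f)=\sum_{t=1}^n\min\{1,a/|f(t)|\},
\]
where a step with $f(t)=0$ contributes $1$. Then $V_1=v$, and
$V_a\le V_{a'}\le(a'/a)V_a$ for $a\le a'$.

We use two elementary facts. First, taking $|f|$ from $x$ up to $y$ requires
variability at least $\ln\frac{y+1}{x+1}$, so $|f(t)|\le e^v$. Moving
monotonically between $x$ and $y$, in either direction, takes at most
$2+\ln\frac{y+1}{x+1}$. Second,
\begin{equation}
\label{eq:sep}
\text{if $|x-y|>4\ep|x|$, then no estimate is correct for both $x$ and $y$.}
\end{equation}
Indeed, such an estimate would give $|x-y|\le\ep(|x|+|y|)\le2\ep|x|+|x-y|/2$.

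Our bounds give $\opt(f)=\Theta(V_\alpha(f))$ whenever $k=O(\alpha)$, so the
complexity of an input class is found by evaluating a sum. Here is the example
studied in \cite{LRV,FO}.

\begin{theorem}
If the updates are independent fair signs and $n\ge2a^2$, then
$E\,V_a(f)=\Theta(a\sqrt n\log(n/a^2))$.
\end{theorem}
\begin{proof}
We have $\Pr(f(t)=s)=O(t^{-1/2})$ for all $s$, with a matching lower bound when
$|s|\le\sqrt t$ and $s\equiv t\pmod2$. Values $|s|>\sqrt t$ contribute at most
$at^{-1/2}$ to the expected $t$th term. So for $t\ge a^2$ that term is
$\Theta(at^{-1/2}\log(2t/a^2))$. The earlier terms total at most $a^2$. Now sum
over $t$.
\end{proof}

\paragraph{Remarks}
For $k\le1/\ep^2$ and large $n$, the logarithm in the random walk bound
$O(\frac{\sqrt k}{\ep}\sqrt n\log n)$ of \cite{LRV,FO} is therefore necessary,
provided that the sites may be assigned with knowledge of the whole walk.

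\section{Upper bounds}
\label{sec:upper}

We give two algorithms. The first is a small modification of the block algorithm
of \cite{FO}. The second avoids paying $k$ messages for each unit of variability.

Both use randomized rounding; similar random thresholds appear in \cite{XZH}. For
a width $w>0$ and an offset $U$ uniform in $[0,w)$, let
$[x]_w=w\lfloor(x+U)/w\rfloor$. This has mean $x$, is less than $w$ away from
$x$, and takes at most two values, which are $w$ apart. Also
$\Pr([x]_w\ne[y]_w)\le|x-y|/w$. If $\Delta$ is the total error of at most $k$
independent roundings, then $|\Delta|<kw$, and by Hoeffding's inequality
\begin{equation}
\label{eq:hoeff}
\Pr(|\Delta|\ge x)\le2\exp\bigl(-2x^2/(kw^2)\bigr).
\end{equation}

\subsection{The block algorithm}

\begin{theorem}
\label{thm:blocks}
There is a tracker for arbitrary integer updates with cost $O((\alpha+k)v)$, and
a tracker for unit streams with cost $O(V_{\alpha+k}(f))$. Both are deterministic
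if $\Lambda=k$.
\end{theorem}
\begin{proof}
At the start $s$ of a block, the coordinator knows $f(s)$ and all parties know
$N=|f(s)|$. If $N=0$, the next nonzero update ends the block. Otherwise each site
adds up $|f'|$ over its updates. Whenever this sum reaches $N/(4k)$, the site
sends it and resets it. The block ends once the amounts sent total at least
$N/4$. The coordinator then polls the sites and broadcasts the new $N$. This
takes $O(k)$ messages per block, and the blocks depend only on the stream.

Before the last step of a block with $N>0$, the sum of $|f'|$ is less than $N/2$,
so $N/2<|f|<3N/2$. Let $G\ge N/4$ be the sum of $|f'|$ over a completed block.
Each of its steps has $|f(t)|\le3N/2+G$, so its variability is at least
$G/(3N/2+G)\ge1/7$. A completed block with $N=0$ has variability at least $1$.

Inside a block, let $d_i$ be the net change at site $i$ and let $w=N/(4\alpha)$.
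If $\Lambda<k$, site $i$ draws a fresh offset and reports every change in
$[d_i]_w$. The estimate is $f(s)+\sum_i[d_i]_w$. By \eqref{eq:hoeff}, its error
exceeds $\ep N/2$ with probability at most $2e^{-8\Lambda}\le\delta$. If
$\Lambda=k$, site $i$ instead reports $d_i$ whenever it differs by at least $w$
from the last value reported. The error is then less than $kw=\ep N/4$. In both
cases the expected number of reports is at most $2\alpha+1$, so a block costs
$O(\alpha+k)$. The first block is free until it is completed, so a final
incomplete block changes only the constant. This proves the first claim.

For unit streams let $a=\lceil\alpha+k\rceil$. Forward every update until $|f|$
reaches $2a$, then run blocks until one ends with $|f|<a$, and repeat. A
completed block has $N\ge a$ and at least $N/4$ steps, all with $|f|\le2N$. It
therefore contributes at least $a/8$ to $V_a$. A forwarded step contributes at
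least $1/2$. A completed forwarding period has at least $a$ steps, which pay for
the changes of mode and for a final incomplete block.
\end{proof}

\subsection{The level algorithm}

When $k\gg\alpha$, most of the cost above is spent at block boundaries. For
monotone streams one saves by broadcasting only when $f$ has grown by a large
factor \cite{TW,JSTW}. With decrements, the coordinator must also notice from its
own noisy estimate that $f$ has fallen. We let each site use one fixed offset for
each scale throughout the stream. Correctness then needs a union bound only over
scales.

\begin{theorem}
\label{thm:levels}
There is a tracker, not depending on $v$ or $n$, whose cost on every unit stream
of variability $v$ is $O(\beta(v)v)$.
\end{theorem}

If $\Lambda=k$ this follows from theorem \ref{thm:blocks}, so assume $\Lambda<k$.
For each \emph{level} $j\ge0$ define
\[
\rho_j=\max\Bigl\{1,\frac{k}{\Lambda/\ep^2+\ln(j+2)}\Bigr\},\qquad
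\lambda_j=\lceil2\rho_j^{1/16}\rceil,\qquad
A_j=8(\alpha+k\rho_j^{-1/4}).
\]
Set $w_0=1$, $w_{j+1}=\lambda_jw_j$ and $N_j=A_jw_j$. Since
$\rho_{j+1}\le\rho_j\le\min\{k,2\rho_{j+1}\}$, we have
\begin{equation}
\label{eq:param}
\lambda_jN_j\le N_{j+1}\le2\lambda_jN_j,\qquad
A_j^2/k\ge64\max\{\Lambda/\ep^2,\ \sqrt k,\ k/\rho_j\}.
\end{equation}
Let $f_i(t)$ be the sum of all updates so far at site $i$. Let
$g_j(t)=\sum_i[f_i(t)]_{w_j}$, with an independent offset for each site and
level. Note that $g_0=f$. Level $j$ is \emph{valid} at time $t$ if $j=0$ or
$|g_j(t)|\ge N_j$.

\begin{itemize}
\item All parties know a current level $j$, initially $0$. The estimate is $g_j$.
\item Site $i$ sends a \emph{report} whenever an update changes $[f_i]_{w_j}$.
\item After every $k$th report, counted over the whole run, the coordinator moves
up one level.
\item After each report, and after the upward move if there is one, the
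coordinator moves down one level at a time until the current level is valid.
\item Each move is broadcast, and the sites answer with their rounded values at
the new level.
\end{itemize}

\paragraph{Estimation error}
Fix $t$ and write $f=f(t)$. The current level is valid, so it suffices to bound
the probability that some valid level $j\ge1$ has $|g_j-f|>\ep|f|$.

Number the levels with $N_j\le2|f|$ from the top as $i=0,1,\ldots$. The $i$th has
$|f|\ge2^{i-1}N_j$. By \eqref{eq:hoeff} and \eqref{eq:param}, it errs with
probability at most $2\exp(-32\cdot4^i\Lambda)$.

A level with $N_j>2|f|$ is valid only if $|g_j-f|>N_j/2$. If $\rho_j=1$ this is
impossible, since $kw_j\le N_j/8$. Otherwise it has probability at most
$2e^{-32k/\rho_j}\le2e^{-32\Lambda}(j+2)^{-32}$. All of these bounds together sum
to less than $e^{-\Lambda}=\delta$.

\paragraph{Communication}
There are no more downward moves than upward moves, and each move costs $2k$
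messages. So the total is at most five times the number of reports.

To count reports we compare the current level with a reference level that depends
only on $f$. Let $\ell^*(t)$ be the largest $j$ with $2N_j\le|f(t)|$, or $0$ if
there is none. Let $\ell(0)=0$, and let $\ell(t)$ be the element of
$\{\ell^*(t)-1,\ell^*(t)\}$ nearest to $\ell(t-1)$. Since $|f|\le e^v$, we have
$0\le\ell(t)\le2v$. For $j\le2v$,
\begin{equation}
\label{eq:beta}
k/\log\lambda_j=O(\beta(v)),\qquad
\lambda_j^2A_j=O(\alpha+k\rho_j^{-1/8})=O(\beta(v)).
\end{equation}
Here we used that $\alpha\le k\rho_j^{-1/2}$ when $\rho_j>1$.

Call a report at time $t$ \emph{high} if it is sent at a level $j\ge\ell(t)$, and
\emph{low} otherwise. Write $\ell=\ell(t)$. A high report at time $t$ has
probability at most $\sum_{j\ge\ell}1/w_j\le2/w_\ell$. Moreover
$|f(t)|<2N_{\ell+2}\le8\lambda_\ell^2A_\ell w_\ell$, so by \eqref{eq:beta}
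\begin{equation}
\label{eq:high}
\sum_t1/w_{\ell(t)}=O(\beta(v)v).
\end{equation}
This bounds the high reports.

Let $R$ be the number of times $\ell$ rises. Let $B$ be the number of downward
moves made from a level $j\le\ell(t)$. The quantity $\Phi=\max\{0,\ell-j\}$, where
$j$ is the current level, increases by at most $R+B$ in total. Divide the reports
into consecutive batches of $k$. At a low report $\Phi$ is positive. It then
decreases no later than the upward move that ends the batch, unless the stream
ends first. Hence at most $R+B$ batches contain a low report, and there are at
most $k(R+B)$ low reports.

When $\ell$ rises to $j$ we have $|f|\ge2N_{j+1}$. At the previous change of
$\ell$, or at time $0$ if there was none, we had $|f|\le2N_j+1$. The variability
in between is $\Omega(\log\lambda_j)$. So $kR=O(\beta(v)v)$ by \eqref{eq:beta}.

Finally, a downward move at time $t$ from a level $1\le j\le\ell$ requires two
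events. First, the site receiving the update must change its rounded value at
some level at least $j-1$. With $x=w_\ell/w_j$, this has probability at most
$2/w_{j-1}\le6kx/w_\ell$. Second, since $|g_j|<N_j\le|f|/2$ and $w_j\le|f|/4$, the
other sites must have total rounding error at least $|f|/4\ge N_\ell/2$ at level
$j$. This has probability at most $2\exp(-32\sqrt k\,x^2)$. The two events depend
on different offsets, so they are independent. Different $j$ give different
positive integers $x$, and therefore
\[
k\,E(B)\le\sum_t\frac{12k^2}{w_{\ell(t)}}\sum_{x\ge1}xe^{-32\sqrt k\,x^2}
=O\Bigl(\sum_t1/w_{\ell(t)}\Bigr).
\]
With \eqref{eq:high}, this proves theorem \ref{thm:levels}.

\paragraph{Remarks}
A report is just a sign. At a move, a site need only send the difference of its
two rounded values in units of the finer width, which takes $O(\log\lambda_j)$
bits. If $k\le\alpha$ then every $\lambda_j$ is $2$. So for $\delta=1/3$ and
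$k\le1/\ep^2$ the algorithm sends $O(\sqrt k\,v/\ep)$ \emph{bits}, whereas the
messages in \cite{FO} have $O(\log n)$ bits each.

\section{Lower bounds}
\label{sec:lower}

In this section $K=k-1$. Sites $1,\ldots,K$ are \emph{ordinary}, and site $k$ is
the \emph{spare}. The \emph{state} of an algorithm includes all the coins it will
ever use.

\subsection{The bound for every function}

\begin{theorem}
\label{thm:each}
For every $f$ with unit updates, $\opt(f)=\Omega(V_\alpha(f))$.
\end{theorem}

The proof has two steps. We first show that an algorithm in touch with few sites
cannot tell whether some of the updates have been removed. We then find many
intervals of time in which it has to tell.

A \emph{trial} consists of a state of all parties and a finite sequence of
updates. In the sequence, $b\le K/4$ disjoint sets of updates are marked as
\emph{chunks}. All chunks have the same size, and all marked updates have the
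same value. The unmarked updates have fixed sites, and those that go to ordinary
sites come after all the marked updates. The trial may itself be random. We run
it in one of two ways, using independent randomness.
\begin{itemize}
\item Under $P$, the chunks go to distinct uniformly random ordinary sites.
\item Under $Q$, we first delete $d$ uniformly random chunks, and then do the
same with the rest.
\end{itemize}
Given the trial, an ordinary site has two possible inputs, one with a chunk and
one without. It is \emph{alert} if on at least one of them it would send a
message without having received any. Let $S$ be the set of ordinary sites that
are alert or receive a message during the run.

\begin{lemma}
\label{lem:hidden}
Let $1\le d\le b/4$ and $h=\max\{1,d^2/b\}$, and let $\{X,Y\}=\{P,Q\}$. Let $G$ be
an event determined by the trial and the sequence of messages. If $X(G)\ge2/3$
and $E_X|S|\le10^{-5}K$, then $Y(G)>e^{-h}$.
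\end{lemma}

The proof is in appendix \ref{app:hidden}. An observer can simulate the run by
inspecting only the sites in $S$, and each inspection says little about whether
the law is $P$ or $Q$. Reducing a protocol to inspections of sites is the idea
behind the one-bit lemma of Huang et al.\ \cite{HYZ}. What matters in our version
is that communication is bounded under only one of the two laws. The algorithm is
free to be expensive on functions other than $f$.

Call an interval of time \emph{hard} if, for some sign $\sigma$, it contains
$L\ge k$ updates equal to $\sigma$ and a time $t$, by which $L'\ge1$ of them have
arrived, such that
\begin{equation}
\label{eq:hard}
\alpha\sqrt{L'L}\ \ge\ 20k\,|f(t)|.
\end{equation}

\begin{lemma}
\label{lem:hard}
The updates of a hard interval have a random assignment under which every tracker
sends $\Omega(k)$ expected messages during the interval, whatever assignment was
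used before it. This also holds for streams and trackers with arbitrary updates.
\end{lemma}

The proof, in appendix \ref{app:hard}, cuts the $L$ updates into about $K/4$
chunks. Correctness at time $t$ forces $S$ to be large, and a constant fraction
of $S$ then takes part in a message.

\begin{proof}[Proof of theorem \ref{thm:each}]
Give step $t$ the weight $\min\{1,\alpha/|f(t)|\}$. We can find
$\lfloor V_\alpha/(81k)\rfloor$ disjoint intervals of weight at least $80k$ each.
In each, the updates of some sign have weight at least $40k$. Let their times be
$t_1<\cdots<t_L$, so that $L\ge k$. If \eqref{eq:hard} failed at every $t_{L'}$,
their weight would be less than $\sum_{L'=1}^L20k/\sqrt{L'L}<40k$. So every
interval is hard. Assign the intervals independently by lemma \ref{lem:hard}, and
then fix the most costly assignment. This proves the theorem if $V_\alpha\ge81k$.

Otherwise, since $V_\alpha\le n$, it suffices to force $\Omega(\min\{n,k\})$
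messages. No estimate is correct for both $0$ and $\pm1$. So a site in its
initial state answers a given update with probability at least
$1-2\delta\ge1/3$. Send the first $\min\{n,k\}$ updates to distinct sites. With
probability at least $1/3$, each of these sites either sends a message or has
already received one.
\end{proof}

\subsection{The worst-case bound}
\label{sec:worst}

\begin{theorem}
\label{thm:minimax}
Let $v\ge C\log(k/\ep)$. Every tracker has cost $\Omega(\beta(v)v)$ on some unit
stream of variability at most $v$. Every tracker for arbitrary updates has cost
$\Omega((\alpha+k)v)$ on some stream of variability at most $v$.
\end{theorem}

Hard intervals give everything here except the dependence on $\log v$. For that
we build a stream in which the true descent to zero looks, at every scale, like
one of many false ones.

Let $k\ge100$ and $m=\lfloor K/4\rfloor$. Choose integers $1\le d\le m/4$,
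$J\ge1$, and an odd $T\ge1$. Put
\[
M=\lceil8Tm/d\rceil,\qquad u_j=M^j,\qquad H_0=0,\qquad H_j=H_{j-1}+mu_j\le2mu_j.
\]
A $0$-\emph{descent} is empty. A $j$-\emph{descent} draws $r$ uniformly from
$\{0,\ldots,T\}$ and consists of $r$ feints followed by a plunge. In both, a
chunk is $u_j$ consecutive decrements, and all random choices are independent.
\begin{itemize}
\item A \emph{feint} sends $m-d$ chunks, one after another, to distinct random
ordinary sites. It then runs a $(j-1)$-descent. Finally it sends increments to
the spare until $f$ is back at its value before the feint.
\item A \emph{plunge} sends $m$ chunks in the same way, and then runs a
$(j-1)$-descent.
\end{itemize}
By induction, a $j$-descent lowers $f$ by $H_j$ and stays between its final and
initial values. Also by induction, it has at most $4Tmu_j$ decrements, of which
at most $4Tu_j$ go to any one site. Consequently
\begin{equation}
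\label{eq:load}
\text{a $(j-1)$-descent has at most $du_j$ updates, and fewer than $u_j$ at each
ordinary site.}
\end{equation}

Our stream climbs to $H_J$ at the spare and then runs a $J$-descent. Unrolling
the plunges divides this descent into \emph{stages} $J,J-1,\ldots,1$. Stage $j$
consists of feints followed by $m$ chunks of size $u_j$. It takes $f$ from $H_j$
to $H_{j-1}$, and what follows it is a $(j-1)$-descent. During its feints
$du_j\le f\le H_j$, so by \eqref{eq:load} each feint has variability
$O(\log(m/d))$. The climb and the final chunks of all the stages add
$O(\log H_J)$. The total variability is thus always $O(JT\log(m/d)+\log k)$.

\begin{lemma}
\label{lem:descent}
Let $h=\max\{1,d^2/m\}$. If $J\ge Ck^2e^{2h}$, then every tracker sends
$\Omega(kTJ)$ expected messages on this random stream.
\end{lemma}

The proof is in appendix \ref{app:descent}. By lemma \ref{lem:hidden}, a tracker
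that handles feints cheaply treats the plunge as a feint with probability about
$e^{-h}$. Over many stages this is likely to happen at least once. The tracker
then falls silent and misses the arrival of $f$ at zero.

\begin{proof}[Proof of theorem \ref{thm:minimax}]
For unit streams it suffices to prove the three lower bounds
\[
\Omega(\alpha v),\qquad
\Omega\Bigl(\frac{kv}{\log(2+k\ep^2/\Lambda)}\Bigr),\qquad
\Omega\Bigl(\frac{kv}{\log(2+k/\log v)}\Bigr).
\]
The longest monotone climb of variability at most $v$ has
$V_\alpha\ge\alpha(v-O(\log\alpha))$. So theorem \ref{thm:each} gives the first.

For the second, let $\mu=\lceil2+20k/\alpha\rceil$. Climb to $k\mu^J$ and then
fall monotonically to $k$. We can take $J=\Omega(v/\log\mu)$. Each fall from
$\mu N$ to $N$ is hard, with $L'=L=(\mu-1)N$. Since
$k/\alpha=\sqrt{k\ep^2/\Lambda}$, lemma \ref{lem:hard} gives the bound.

If $k<100$ or $v<k^{C'}$, for a large constant $C'$, then the third expression is
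$O(kv/\log k)$, so the third bound follows from the second. Otherwise use lemma
\ref{lem:descent} with $T=1$ and
$d=\lfloor\frac14\min\{m,\sqrt{m\ln v}\}\rfloor$. Then $e^h\le e\,v^{1/16}$ and
$\log(m/d)=\Theta(\log(2+k/\log v))$. Some $J=\Omega(v/\log(m/d))$ keeps the
variability at most $v$. This $J$ is $\Omega(v/\log k)$, which exceeds
$Ck^2e^{2h}$ because $v\ge k^{C'}$.

For arbitrary updates it remains to prove $\Omega(kv)$. Repeat the following:
jump from $0$ to $k$, make $k$ unit increments, and jump to $0$. Each repetition
has variability at most $3$ and is hard, with $t$ its last step.
\end{proof}

\subsection{The best competitive ratio}

By theorems \ref{thm:blocks} and \ref{thm:each}, the block algorithm for unit
streams has cost $O(1+k/\alpha)\opt(f)$ on every $f$. One would like a constant
factor for all $k$. This is impossible.

\begin{theorem}
\label{thm:ratio}
For every tracker $A$ there is a nonempty $f$ with unit updates such that
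$\cost(A,f)=\Omega(1+k/\alpha)\opt(f)$.
\end{theorem}

The proof, in appendix \ref{app:ratio}, takes $T$ very large in the construction
above. A tracker designed for $f$ knows when the plunges are due, and needs to be
careful only then.

\paragraph{Remarks}
The streams in theorem \ref{thm:ratio} are very long, and a better ratio may be
possible on short ones. For $k\gg\alpha$ we have determined the worst-case cost
and the best ratio, but we do not give a formula for $\opt(f)$ itself.

\section{Variability in other problems}
\label{sec:framework}

\subsection{Tracking item frequencies}

Here each update inserts an item into a dataset or deletes an item that is
present, and is seen by one site. Let $F_1$ be the size of the dataset and $v$
the variability of $F_1$. For each item and each time, the coordinator must
estimate the item's frequency to within $\ep F_1$ with probability $2/3$. Felber
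and Ostrovsky asked whether $O(\sqrt k\,v/\ep)$ messages suffice. The answer
depends on where deletions may arrive.

\begin{theorem}
\label{thm:freq}
Let $k\ge3$, $\ep\le1/5$ and $v\ge C\log(k/\ep)$. Every algorithm for item
frequencies sends $\Omega(kv/\ep)$ expected bits on some stream with variability
at most $v$, length $2^{O(v)}$, and at most $1/\ep$ distinct items. On the other
hand, $O((k+\sqrt k/\ep)v)$ expected messages suffice if no site's net count of
any item is ever negative.
\end{theorem}

The proof is in appendix \ref{app:freq}. Take $k=\Theta(1/\ep^2)$ and
$v=\Theta(\log k)$. With messages of $O(\log n)$ bits, as in \cite{FO}, we need
$\Omega(kv/(\ep\log k))$ messages. So for general update streams the answer is
no.

\subsection{Tracing the history of a function}

The \emph{tracing} problem of \cite{FO} asks for a summary from which any one
past value $f(t)$ can be estimated to relative error $\ep$. Arbitrary updates are
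allowed. For $v/\ep\le n^{1-\Omega(1)}$ they prove a deterministic lower bound of
$\Omega(\frac v\ep\log n)$ bits, but their randomized bound is only
$\Omega(v/\ep)$. The standard argument for the greater-than problem \cite{MNSW}
closes this gap.

\begin{theorem}
Let $n>4r$. A randomized tracing summary with success probability $2/3$, for
sequences of length $n$ and variability at most $1+14\ep r$, needs
$\Omega(r\log(n/r))$ bits.
\end{theorem}
\begin{proof}
Let $m=\lceil1/\ep\rceil$ and $s=\lfloor\log_2((n-1)/r)\rfloor$. Jump to $m$, and
then use $r$ segments of length $2^s$. Let $f=m+7$ on the first $x_i$ steps of
segment $i$, and $f=m$ elsewhere. Here the $x_i$ are independent uniform $s$-bit
numbers. By \eqref{eq:sep}, a correct estimate compares $x_i$ with a number of
our choice. So one query recovers any bit of $x_i$ from the more significant
bits, with probability $2/3$. The binary entropy of $1/3$ is less than $0.92$. By
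Fano's inequality and the chain rule, the summary has entropy at least $0.08rs$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} C.~Arackaparambil, J.~Brody, and A.~Chakrabarti. Functional
monitoring without monotonicity. In \emph{ICALP}, 2009.

\bibitem{CSS} E.~Cohen, M.~Shechner, and U.~Stemmer. A simple and robust protocol
for distributed counting. arXiv:2509.05870, 2025.

\bibitem{CMY} G.~Cormode, S.~Muthukrishnan, and K.~Yi. Algorithms for distributed
functional monitoring. \emph{ACM Transactions on Algorithms}, 7(2), 2011.

\bibitem{FO} D.~Felber and R.~Ostrovsky. Variability in data streams.
arXiv:1502.07027, 2015. Also in \emph{PODS}, 2016.

\bibitem{HWZ} B.~Haeupler, D.~Wajc, and G.~Zuzic. Universally-optimal distributed
algorithms for known topologies. In \emph{STOC}, 2021.

\bibitem{HYZ} Z.~Huang, K.~Yi, and Q.~Zhang. Randomized algorithms for tracking
distributed count, frequencies, and ranks. In \emph{PODS}, 2012. arXiv:1108.3413.

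\bibitem{JSTW} R.~Jayaram, G.~Sharma, S.~Tirthapura, and D.~P. Woodruff. Weighted
reservoir sampling from distributed streams. In \emph{PODS}, 2019.
arXiv:1904.04126.

\bibitem{JW} R.~Jayaram and D.~P. Woodruff. Data streams with bounded deletions.
In \emph{PODS}, 2018. arXiv:1803.08777.

\bibitem{LRV} Z.~Liu, B.~Radunovi\'c, and M.~Vojnovi\'c. Continuous distributed
counting for non-monotonic streams. In \emph{PODS}, 2012.

\bibitem{MNSW} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data
structures and asymmetric communication complexity. \emph{Journal of Computer and
System Sciences}, 57(1), 1998.

\bibitem{TYSPL} Y.~Tao, K.~Yi, C.~Sheng, J.~Pei, and F.~Li. Logging every
footstep: quantile summaries for the entire history. In \emph{SIGMOD}, 2010.

\bibitem{TW} S.~Tirthapura and D.~P. Woodruff. Optimal random sampling from
distributed streams revisited. In \emph{DISC}, 2011. arXiv:1903.12065.

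\bibitem{XZH} Z.~Xiong, X.~Zhu, and Z.~Huang. Adversarially robust distributed
count tracking via partial differential privacy. arXiv:2311.00346, 2023.

\bibitem{YZ} K.~Yi and Q.~Zhang. Optimal tracking of distributed heavy hitters and
quantiles. In \emph{PODS}, 2009. arXiv:0812.0209.

\end{thebibliography}

\appendix

\section{Hidden chunks, lemma \ref{lem:hidden}}
\label{app:hidden}

\begin{proof}
Consider an observer who knows the trial but not whether the law is $P$ or $Q$.
The observer may \emph{inspect} an ordinary site to learn which chunk, if any, it
was given.

The observer first inspects all alert sites. It then simulates the run,
inspecting any other ordinary site when the coordinator first writes to it. An
uninspected site is not alert and has received no message, so it is silent. Since
there is no clock, it does not matter whether a chunk not yet found is at such a
site or was deleted. When a site is inspected, the observer learns which updates
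it has had so far, and hence its state. In this way the observer obtains all the
messages by inspecting exactly the sites in $S$.

Let $\theta=10^{-3}$. The observer gives up if it needs more than $\theta K$
inspections, or once it has found at least $b/2$ chunks. Suppose it has made $q$
inspections, has found $r<b/2$ chunks, and is about to inspect another site. This
site holds a chunk with probability
\[
p=\frac{b-r}{K-q}\ \text{ under }P,\qquad
p'=\frac{b-d-r}{K-q}\ \text{ under }Q.
\]
Under both laws, the chunk it holds is then uniform among the $b-r$ not yet
found. Both $p$ and $p'$ lie between $b/(4(K-q))$ and $2b/K\le1/2$.

The binary relative entropy satisfies $\kl(x,y)\le(x-y)^2/(y(1-y))$. So this
inspection contributes at most $8d^2/(b(K-q))\le16d^2/(bK)$ to the relative
entropy, in either direction. The trial has the same distribution under both
laws. By the chain rule, the relative entropy between the two distributions of
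everything the observer sees is at most $16\theta d^2/b\le0.016h$.

Under $X$, we have $|S|>\theta K$ with probability at most $0.01$. The expected
number of chunks found is at most $2\theta b$, so $b/2$ are found with
probability at most $0.004$. Let $G'$ be the event that $G$ holds and the
observer does not give up. The observer can decide $G'$, and $x=X(G')\ge0.64$.

Suppose that $y=Y(G')\le e^{-h}$. If $h\le2$, then
$\kl(x,y)\ge2(0.64-e^{-1})^2>h/20$ by Pinsker's inequality. If $h>2$, then
$\kl(x,y)\ge0.64h-\ln2>h/20$. Both contradict the data processing inequality.
Hence $Y(G)\ge y>e^{-h}$.
\end{proof}

\section{Hard intervals, lemma \ref{lem:hard}}
\label{app:hard}

\begin{proof}
First let $k<100$. Send the $L$ updates equal to $\sigma$ to site $1$, and all
others to site $2$. Since $\alpha\le k/\ep$, condition \eqref{eq:hard} gives
$L\ge20\ep|f(t)|$. Form a second stream by stopping at $t$ and either deleting
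the $L'$ updates at site $1$ or appending the other $L-L'$, whichever is more.
This changes the final value by at least $L/2>4\ep|f(t)|$. If the original
interval has no messages, both streams end with the same estimate, and by
\eqref{eq:sep} it is wrong for one of them. So a message is sent with probability
at least $1-2\delta\ge1/3$.

Now let $k\ge100$. Put $w=\lceil4L/K\rceil\le5L/K$. Cut the $L$ updates into
chunks of $w$ consecutive ones, working outward in both directions from a cut
just after time $t$. The number of complete chunks is at most $K/4$ and at least
$K/5-2\ge K/6$. Send them to distinct random ordinary sites, and send all other
updates to the spare.

The state at the start of the interval and the updates through time $t$ form a
trial with $b=\lfloor L'/w\rfloor$ chunks, run under $P$. A site is alert if $w$
updates equal to $\sigma$ would make it speak. Let
\[
d=\bigl\lceil\sqrt{(b+1)\Lambda}/8\bigr\rceil\le k/8+1\le K/4.
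\]
Since $L'\le(b+1)w$ and $L\le kw/4$, condition \eqref{eq:hard} gives
$\ep|f(t)|\le w\sqrt{(b+1)\Lambda}/40\le dw/5$. By \eqref{eq:sep}, an estimate
that is correct for $f(t)$ is wrong for $f(t)\pm dw$. Let $G$ be the event that
the estimate at the end of the trial is correct for $f(t)$, so that
$P(G)\ge2/3$. We claim that $E_P|S|>10^{-5}K$.

Suppose $d\le b/4$. Either $d=1$ or $d\le\sqrt{(b+1)\Lambda}/4$, so
$h=\max\{1,d^2/b\}\le\Lambda$. Under $Q$ the true final value is
$f(t)-\sigma dw$, so $Q(G)\le\delta\le e^{-h}$. The claim follows from lemma
\ref{lem:hidden}.

Suppose instead $d>b/4$. Then $b+1\le4d$, so $d\le\sqrt{d\Lambda}/4+1$, which
implies $d\le2\Lambda$. Form a second stream by stopping at $t$ and appending $d$
more chunks, at distinct random ordinary sites that have had none. At least $K/2$
sites are available for each choice. If $|S|\le K/100$, all the choices avoid $S$
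with probability at least $(49/50)^{2\Lambda}\ge e^{-\Lambda/10}$. In that case
no further message is sent, and on $G$ the final estimate is wrong. Hence
\[
P(G\text{ and }|S|\le K/100)\le\delta e^{\Lambda/10}\le e^{-0.9}<0.41.
\]
So $P(|S|>K/100)\ge1/4$, and the claim follows again.

Return to the whole interval. Every site of $S$ that is not alert receives a
message. Every alert site is given a chunk with probability at least $1/6$, and
then it must send or receive a message. The expected number of messages is
therefore at least $E_P|S|/6=\Omega(k)$.
\end{proof}

\section{Nested descents, lemma \ref{lem:descent}}
\label{app:descent}

\begin{proof}
Let $D=\lceil5\ln(100kJ)\rceil$. A \emph{lull} is a run of $D$ consecutive stages
with no messages. We show that a correct tracker has a lull with probability at
most $0.68$, while a cheap one has a lull with probability at least $0.75$.

\emph{Correct trackers.}
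Fix $D$ consecutive stages and a site $i$. Consider the event that these stages
form a lull, that some message is sent afterward, and that the first such message
comes from site $i$.

Each site receives updates of only one sign. So the state of site $i$ at the
start of these stages determines the number $\tau\le\infty$ of further updates
after which it will speak, if it hears nothing. On our event, at the end of each
of the $D$ stages $j$, the unused part of $\tau$ is positive and at most the
number of updates still to come at site $i$. By \eqref{eq:load}, it lies in
$[1,u_j)$ if $i$ is ordinary, and in $[1,du_j]$ if $i$ is the spare.

Given everything before stage $j$, this has probability at most $4/5$. If $i$ is
ordinary, condition on the feints of the stage. The final chunks then give the
site $u_j$ updates with probability $m/K\in[1/5,1/4]$, and none otherwise. At
most one of these two outcomes lands in the required range. If $i$ is the spare,
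draw $T$ potential feints before drawing $r$. Each gives the spare at least
$(m-d)u_j>du_j$ updates, so at most one of the $T+1\ge2$ values of $r$ lands in
the range.

By a union bound, some lull is followed by a message with probability at most
$kJ(4/5)^D\le0.01$. The last update takes $f$ from $1$ to $0$, so it causes a
message with probability at least $1-2\delta\ge1/3$. Hence a lull occurs with
probability at most $2/3+0.01<0.68$.

\emph{Cheap trackers.}
Suppose that the expected cost is at most $\gamma kTJ$, for a small constant
$\gamma$. Call stage $j$ \emph{cheap} if its expected cost, given the coins and
the stream before it, is at most $20\gamma kT$. Condition on a past for which
stage $j$ is cheap.

Let $c_a$ be the expected cost of a feint run after $a$ earlier feints of this
stage. For $a\le(T-1)/2$ such a feint takes place with probability at least
$1/2$, so these $c_a$ sum to at most $40\gamma kT$. Now also condition on
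$r\le(T-1)/2$, which has probability $1/2$. If the plunge were replaced by one
more feint, that feint would have expected cost at most $80\gamma k$.

Regard the state before the plunge, its $m$ chunks, and the following
$(j-1)$-descent as a trial with $b=m$. Under $P$ it is the plunge. Under $Q$ it
is distributed as a feint without the final climb. Under $Q$ each ordinary site
gets each of its two possible inputs with probability at least
$(m-d)/K\ge1/7$. So each alert site takes part in a message with probability at
least $1/7$, and $E_Q|S|\le560\gamma k$.

Let $G$ be the event that the run has at most $k$ messages. For small $\gamma$ we
have $Q(G)\ge2/3$ and $E_Q|S|\le10^{-5}K$. Lemma \ref{lem:hidden} gives
$P(G)>e^{-h}$. Put $Z=(k+1)D+1$. If $j\ge Z$, then on $G$ the $Z-1$ stages after
stage $j$ contain a lull. So, given any past for which stage $j\ge Z$ is cheap,
those stages contain a lull with probability at least $e^{-h}/2$.

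Let $I=\lfloor J/Z\rfloor-1$. The hypothesis on $J$ ensures $I\ge12e^h$. For some
$0\le z<Z$, the stages $z+Z,z+2Z,\ldots,z+IZ$ have total expected cost at most
$\gamma kTJ/Z\le2\gamma kTI$. In expectation at most $I/10$ of them are not
cheap. So with probability at least $4/5$, at least $I/2$ are cheap. Whether one
of them is followed by a lull as above is decided before the next one begins.
Exposing them in order of time gives
\[
\Pr(\text{no lull})\le\frac15+\Bigl(1-\frac{e^{-h}}{2}\Bigr)^{I/2}
\le\frac15+e^{-3}<\frac14.
\]
This contradicts the first part.
\end{proof}

\section{Tailored trackers, theorem \ref{thm:ratio}}
\label{app:ratio}

We first give a tracker that is correct on all streams and cheap near one known
height. It samples updates between exact polls, as in \cite{CSS}.

\begin{lemma}
\label{lem:height}
Let $\Lambda<k$ and $N\ge1$. There is a tracker $A_N$, which may be started at any
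fixed time, with the following property. If $|f|\ge N/10$ at the start and during
its first $L$ steps, then those steps cost $O(k+\alpha L/N)$.
\end{lemma}
\begin{proof}
Let $u=\lceil N/\alpha\rceil$. Time is divided into \emph{epochs}. Each site
signals after every $u$ of its updates in the epoch, and the $k$th signal ends
the epoch. A completed epoch has between $ku$ and $2ku$ updates, and the epochs
depend only on the stream.

Within an epoch we make \emph{attempts} $i=1,2,\ldots$. Attempt $i$ polls the
sites to learn $f$. It then forwards each update independently with probability
$p_i=\min\{1,C2^i/u\}$, and adds $1/p_i$ times each forwarded update to the
estimate. If $p_i<1$ and $|\fhat|<N/20$, the next attempt begins at once.

An attempt with $p_i=1$ is exact. If $p_i<1$, then $u\le2N/\alpha$. Condition on
the time at which the attempt starts, and imagine it continued to the end of the
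epoch. Its error is a sum of independent terms of mean zero. Their size and total
variance are at most
\[
\frac1{p_i}\le\frac{2\ep N}{C2^i\Lambda}\qquad\text{and}\qquad
\frac{2ku}{p_i}\le\frac{8\ep^2N^2}{C2^i\Lambda},
\]
respectively. By the maximal form of Bernstein's inequality, the error ever
reaches $\ep N/40$ with probability at most
$2\exp(-\Omega(C2^i\Lambda))\le4^{-i}\delta$.

A wrong estimate with $|\fhat|\ge N/20$ has error more than $\ep N/40$. So a
union bound over the attempts of the current epoch proves correctness on every
stream. While $|f|\ge N/10$, an attempt is abandoned only if its error exceeds
$N/20$. Attempt $i$ is then reached with probability at most $4^{1-i}$, and costs
$O(2^ik)$. So each of the at most $1+L/(ku)$ epochs costs $O(k)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ratio}]
We may assume $k\ge100\alpha$, so that $k\ge100$ and $\Lambda<k$. Use the stream
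of section \ref{sec:worst} with $d=\lfloor m/4\rfloor$. Fix $J$ large enough for
lemma \ref{lem:descent}; this choice does not depend on $T$. For each odd $T$,
the lemma gives an outcome $f$ with $\cost(A,f)=\Omega(kTJ)$. Its length $n$
satisfies $\log n=O(J\log(2T)+\log k)$.

We build a tracker for this $f$. It runs $A_{H_j}$ over the range of times
occupied in $f$ by the feints of stage $j$, and the first algorithm of theorem
\ref{thm:blocks} at all other times. At each of the at most $2J$ switches it
polls the sites and starts afresh.

The switching times are fixed numbers, and the deterministic countdown of
\cite{CMY} detects each of them exactly with $O(k\log n)$ messages. Namely, while
$X\ge2k$ updates remain, each site signals after every $\lfloor X/(2k)\rfloor$
updates, and the coordinator polls after $k$ signals. By then at least $X/4$ and
fewer than $X$ updates have arrived. Once $X<2k$, every update is signaled. Each
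component therefore starts at a fixed time from an exact value, and the combined
algorithm is correct on every unit stream.

On $f$, the feints of stage $j$ take at most $2TH_j$ steps and keep
$f\ge du_j\ge H_j/10$. By lemma \ref{lem:height} they cost $O(k+\alpha T)$ under
any assignment. The remaining steps have total variability $O(\log n)$. Hence
$\opt(f)=O(\alpha TJ+kJ\log n)$, which is $O(\alpha TJ)$ for large $T$.
\end{proof}

\section{Item frequencies, theorem \ref{thm:freq}}
\label{app:freq}

The lower bound hides the frequencies in additive shares and then uncovers them
one scale at a time. Removing geometric scales in turn is a standard device in
streaming lower bounds; see for example \cite{JW}. Messages are nonempty bit
strings.

\begin{proof}
Use $b=\lfloor1/(5\ep)\rfloor$ items. For each item $\ell$ let
$z_\ell=\sum_{r<s}z_{\ell r}4^r$, where the $z_{\ell r}$ are independent fair
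bits. For $i\le k-2$ let the $x_{i\ell}$ be independent and uniform in
$\{0,\ldots,X-1\}$, where $X=100\cdot4^s$. The stream is as follows.
\begin{itemize}
\item In turn, each site $i\le k-2$ inserts $x_{i\ell}$ copies of each item
$\ell$.
\item Site $k-1$ inserts $4^s$ copies of every item. It then deletes
$4^s+\sum_ix_{i\ell}-z_\ell$ copies of each item $\ell$.
\item For $r=s-1,\ldots,0$, we look at the estimates, and then site $k$ deletes
$z_{\ell r}4^r$ copies of each item $\ell$.
\end{itemize}
The size $F_1$ rises monotonically to at most $kbX$ and then falls monotonically.
So some $s=\Theta(v)$ gives variability at most $v$ and length $2^{O(v)}$.

At look $r$ we have $\ep F_1<4^r/3$. The frequency of $\ell$ is less than $4^r/3$
if $z_{\ell r}=0$, and at least $4^r$ otherwise. So its estimate reveals
$z_{\ell r}$ with probability at least $2/3$.

Fix $i\le k-2$. Let $Y$ consist of the coins, the vectors $x_{i'}$ for
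$i'\ne i$, and the vector $z-x_i$. Let $\Pi$ record the messages between site $i$
and the coordinator, noting which of the site's messages were replies. The other
parties can be simulated up to look $r$ from $Y$, $\Pi$, and the digits of $z$
above position $r$. Fano's inequality and the chain rule give
$H(z\mid Y,\Pi)\le0.92bs$.

On the other hand, with probability at least $0.99$ the number $x_{i\ell}$ is at
least $(4^s-1)/3$ away from both ends of its range. Then every value of $z_\ell$
is consistent with the observed $z_\ell-x_{i\ell}$, and all are equally likely.
So $H(z\mid Y)\ge0.99bs$, and therefore $H(\Pi)\ge0.07bs$. The record $\Pi$ has a
prefix-free encoding whose length is $O(1)$ plus a constant times the number of
bits exchanged with site $i$. Summing over $i$ gives $\Omega(kbs)=\Omega(kv/\ep)$
bits.

For the upper bound, take $\delta=1/3$ and run the blocks of theorem
\ref{thm:blocks} on $F_1$. Let $f_{i\ell}\ge0$ be the net count of item $\ell$ at
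site $i$. In a block with $N>0$, round every $f_{i\ell}$ with width
$w=N/(4\alpha)$ and fresh offsets. At the start of the block the sites send all
nonzero rounded values. Their expected number is at most
$\sum_{i,\ell}f_{i\ell}/w=4\alpha$. The sites then report every change, which
takes $O(\alpha)$ expected messages. By \eqref{eq:hoeff}, the estimate
$\sum_i[f_{i\ell}]_w$ has error at most $\ep N/2\le\ep F_1$ with probability at
least $2/3$. There are $O(v)$ blocks, each of cost $O(k+\sqrt k/\ep)$.
\end{proof}

\end{document}
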